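\documentclass[aps,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\tb}{\bar\tau}
\newcommand{\ns}{\slashed n}
\newcommand{\nbs}{\slashed{\bar n}}
\newcommand{\As}{\mathcal A}

\begin{document}

\title{One-loop corrections at subleading power to the $B_{(s)}$ to scalar meson form factors in the $B$-meson LCSR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light-cone sum rules (LCSR) with $B$-meson distribution amplitudes (DA's) for $B_{(s)}\to K_0^*(1430)$, $a_0(1450)$ and $f_0(1500)$ are known at one loop at leading power, and at tree level beyond it. We calculate the mixed correction, of order $\alpha_s\Lambda/m_b$ in the correlation function, to the two relations that give $f_-$ and $f_T$ in terms of $f_+$. For massless light quarks the result is complete at this order. It depends only on $\varphi_+$, $\varphi_-$ and the three-particle DA $\phi_3$, whose one-loop kernels are obtained in closed form with full colour dependence. We also give the sum rule for $f_+$ with its one-loop and tree-level $1/m_b$ corrections. In the exponential model, the new terms shift $f_-/f_+$ by $-0.014$ and the normalized ratio $f_T/f_+$ by $+0.011$ at $q^2=0$.
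\end{abstract}

\maketitle

\section{Introduction}

The scalar mesons near $1.5$ GeV are usually described as quark-antiquark states, although it is still debated whether they form the lowest such nonet \cite{CCY}. Their production in $B_{(s)}$ decays tests this description and contributes to the $S$-wave in $B\to K\pi\, l^+l^-$. The hadronic input consists of three form factors, $f_+$, $f_-$ and $f_T$. They have been estimated in perturbative QCD \cite{pQCD} and in the LCSR with scalar-meson DA's \cite{WAL,SA}.

The $B$-meson LCSR \cite{KMO} does not need the DA's of the scalar meson. In this approach, Khosravi \cite{Khosravi} obtained the form factors at tree level, with a static $b$ quark and DA's up to twist six. Ref.~\cite{DKVV} treats the $K\pi$ $S$-wave at tree level up to twist four. Han \emph{et al.} \cite{Han} calculated the one-loop correction at leading power, where only $\varphi_+$ appears. Recently, Beneke \emph{et al.} \cite{BBBJT} studied the chirally related correlation function of a pseudoscalar and a scalar density, with radiative corrections at leading power and power corrections at tree level. The sum rules for $B\to\pi,K$ in Ref.~\cite{Cui} have the same structure. To our knowledge, the radiative corrections to the power-suppressed terms of the $B\to S$ sum rules have not been calculated.

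These terms matter for the ratios of form factors. At large recoil the ratios are fixed by symmetry, up to corrections in $\alpha_s$ and $\Lambda/m_b$ \cite{BF}. Moreover, the inverse moment $\lambda_B$, which sets the size of the power correction, now has a lattice determination with a $6\%$ error \cite{LPC}.

In this work we calculate both ratios through order $\alpha_s\Lambda/m_b$. We reduce the problem to two helicity-suppressed amplitudes by using the equations of motion (EOM), in the spirit of Refs.~\cite{EOM}. We then evaluate these amplitudes at one loop by the method of regions \cite{regions}, without the Wandzura--Wilczek approximation. The $\alpha_s\Lambda/m_b$ correction to the common normalization $f_+$ involves twist-four operators and is not calculated.

In Sec.~II the sum rules are derived and checked. The main results are Eqs.~(\ref{Tm})--(\ref{Aker}) and (\ref{main}). Sec.~III contains the numerical analysis and a summary.

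\section{Form Factors of $B_{(s)}\to S$ with $\alpha_s\Lambda/m_b$ corrections}

With $P=2p+q$, the form factors are defined by
\begin{align}
\langle S(p)|\bar q_1\gamma_\mu\gamma_5b|B(p+q)\rangle&=-i\,[f_+P_\mu+f_-q_\mu],\nonumber\\
\langle S(p)|\bar q_1\sigma_{\mu\nu}\gamma_5q^\nu b|B(p+q)\rangle&=-\frac{f_T}{m_B+m_S}\,[q^2P_\mu-(m_B^2-m_S^2)q_\mu].
\end{align}
We study the correlation function
\begin{equation}
\Pi[\Gamma]=\int d^4x\,e^{ip\cdot x}\langle0|T\{J^S(x)\;\bar q_1\gamma_5\Gamma b(0)\}|B\rangle,\qquad
J^S=\bar qq_1,\qquad\langle0|J^S|S\rangle=m_Sf_S .
\end{equation}
Let $p+q=m_Bv$, and choose light-like vectors with $n+\bar n=2v$ and $p_\perp=0$. For any vector we write $k_+=\bar n\cdot k$ and $k_-=n\cdot k$. We also use
\begin{equation}
\eta=p_-,\quad\Delta=p_+-p_-,\quad a=\frac{\alpha_sC_F}{4\pi},\quad r=1-\frac{q^2}{m_b^2},\quad
\ell=\frac{\ln r}{1-r},\quad J=\frac{1+r\ell}{1-r},
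\end{equation}
where $m_b$ is the pole mass.

All orders in this paper refer to the correlation function at $p_+\sim m_b$ and $\eta\sim\Lambda$. Polynomials in $\eta$ do not contribute to the sum rules and are dropped. We use the $\overline{\rm MS}$ scheme with $d=4-2\ep$ and an anticommuting $\gamma_5$. The light quarks are massless unless stated otherwise, so a closed quark loop through $J^S$ vanishes also for $f_0$.

\medskip\noindent$\bullet$ \textbf{Hadronic representation}

With $\Gamma_T=-\frac i2\sigma_{\mu\nu}\bar n^\mu n^\nu=1-\ns\slashed v$, the invariant amplitudes are
\begin{equation}\label{inv}
\Pi[\gamma_\mu]=\Pi_+P_\mu+\Pi_-q_\mu,\qquad
\Pi[\Gamma_T]=\frac{m_B\Delta}{m_B+m_S}\,\Pi_T,\qquad
\Pi_i=\frac{m_Sf_S\,f_i}{m_S^2-p^2}+\dots
\end{equation}
At fixed $q^2$ one has $p^2=s(\eta)$, where $s(\omega)=\omega\,[m_B-q^2/(m_B-\omega)]$ and $ds/d\eta=m_B\Delta/q_-$. The density of a function $\mathcal T(\eta)$ is defined as $\rho(\omega)=-{\rm Im}\,\mathcal T(\omega+i0)/\pi$.

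As usual, we assume that the states above $s_0=s(\omega_s)$ are dual to the QCD density. After the Borel transformation, each sum rule is then expressed through
\begin{equation}\label{Borel}
\mathcal B[\rho]=\frac{CF}{m_Sf_S}\int_0^{\omega_s}d\omega\;e^{[m_S^2-s(\omega)]/M^2}\rho(\omega).
\end{equation}
Here $F=f_Bm_B[1+a(3\ln(\mu/m_b)+2)]$, and $C$ is the hard coefficient in Eq.~(\ref{C}).

\medskip\noindent$\bullet$ \textbf{QCD calculations at tree level}

Set $\bar\psi=\bar q\gamma_5$ and $D=\partial-ig_sA$. With Wilson lines understood, the DA's of Ref.~\cite{BJM} satisfy
\begin{align}
\langle0|\bar\psi(x)\,\Omega\,h_v(0)|B\rangle&=-\frac{iF}{4}{\rm Tr}\Big\{\Omega(1+\slashed v)\Big[\Phi_+-\frac{\slashed x}{2v\cdot x}(\Phi_+-\Phi_-)\Big]\Big\}+O(x^2),\nonumber\\
\langle0|\bar\psi(z_1n)\,g_sG_{\mu\nu}(z_2n)n^\mu\gamma_\perp^\nu\ns\,h_v(0)|B\rangle&=2F\,\Phi_3(z_1,z_2),\label{DA}\\
\langle0|\bar\psi(z_1n)\,\ns\,g_s\sigma G(z_2n)\,\{\ns,\nbs\}\,h_v(0)|B\rangle&=4iF\,\{2\Phi_3,\ \Psi_4-\widetilde\Psi_4\}(z_1,z_2).\nonumber
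\end{align}
The braces in the last line list two cases. Capital letters denote Fourier transforms: $\Phi_\pm=\int d\omega\,e^{-i\omega v\cdot x}\varphi_\pm$, $\Phi_3=\int d\omega_1d\omega_2\,e^{-i\omega_1z_1-i\omega_2z_2}\phi_3$, and so on. We abbreviate
\begin{equation}
\eta_0=\eta,\quad\eta_1=\eta-\omega_1,\quad\eta_2=\eta-\omega_2,\quad\eta_3=\eta-\omega,\qquad
L_i=\ln\frac{\mu^2}{-p_+\eta_i-i0},
\end{equation}
with $\omega=\omega_1+\omega_2$ in three-particle terms.

At tree level the scalar current places $\bar\psi$ next to the quark propagator. The spectator EOM gives
\begin{equation}\label{square}
\bar\psi\,\frac1{\slashed p+i\slashed D}=\bar\psi\,\slashed p\;\frac1{(p+iD)^2+\frac12g_s\sigma G}.
\end{equation}
Up to four-particle operators, the inverse of $(p+iD)^2$ is the free scalar propagator times a straight Wilson line \cite{BB}. The $O(x^2)$ terms of Eq.~(\ref{DA}) cancel its $1/x^2$ singularity and drop out. Expanding in $G$ and $1/p_+$, we find for a static $b$ quark
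\begin{align}
-\frac{\Pi[\nbs]}F&=\int\frac{d\omega}{\eta_3}\Big[\varphi_++\frac{\omega\varphi_++\widetilde\varphi}{p_+}\Big]+\frac{\mathcal T_4}{p_+},&
\mathcal T_4&=\int d\omega_1d\omega_2\,\frac{\psi_4-\widetilde\psi_4}{\eta_1\eta_3},\nonumber\\
-\frac{\Pi[\ns]}F&=\frac{\mathcal T_0}{p_+},&
\mathcal T_0&=\int d\omega\,\frac{\eta\,\varphi_-}{\eta_3}+\int d\omega_1d\omega_2\,\frac{2\phi_3}{\eta_1\eta_3},\label{tree}
\end{align}
where $\widetilde\varphi(\omega)=\int_0^\omega(\varphi_+-\varphi_-)$. Thus $\Pi[\ns]$ is suppressed by one power.

\medskip\noindent$\bullet$ \textbf{Hard corrections and reduction to two amplitudes}

At one loop the soft region reproduces the matrix elements (\ref{DA}), so only the hard and hard-collinear regions are needed. A hard loop has a discontinuity in $\eta$ only if it multiplies the propagator of the quark $q_1$, of momentum $l$. Terms proportional to $l^2$ cancel that propagator, and terms with a soft field strength are of order $\Lambda^2/m_b^2$. Therefore the on-shell vertex is sufficient.

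The on-shell vertex is known \cite{BFPS}. With the QCD currents renormalized at $m_b$, it amounts to $\Gamma\to C\,\Gamma_{\rm eff}$, where
\begin{gather}
(\gamma_\mu)_{\rm eff}=\gamma_\mu+\frac{2a}{m_b}(\ell\,l_\mu+Jq_\mu),\qquad
1_{\rm eff}=1+a(6+3r\ell),\qquad
(\Gamma_T)_{\rm eff}=(1-ar\ell)\Gamma_T+\frac{2a\ell}{m_b}\Gamma_T\slashed l,\label{hard}\\
C=1-a\Big[2\ln^2\frac\mu{rm_b}+5\ln\frac\mu{m_b}+2{\rm Li}_2(1-r)+(3r-2)\ell+\frac{\pi^2}{12}+6\Big].\label{C}
\end{gather}
On shell, $l_-=O(\Lambda^2/m_b)$ and $2l\cdot q=rm_b^2$. To our accuracy, then, $l_+q_-=rm_b^2$ and $\bar u(l)\Gamma_T\slashed l=-l_+\bar u(l)\ns$.

Let $\widehat\Pi[\Gamma]$ be $C$ times the sum of the tree and hard-collinear terms. It is linear in $\Gamma$. Define
\begin{equation}
X=\widehat\Pi[1],\qquad U=\widehat\Pi[\ns],\qquad U_m=\widehat\Pi[\ns\slashed v]-\widehat\Pi[\ns].
\end{equation}
Up to a contact term, the Ward identity reads $q^\mu\Pi[\gamma_\mu]=\overline m_b\Pi[1]$, with $\overline m_b=m_b(1-4a)$. Inserting Eq.~(\ref{hard}) gives
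\begin{equation}\label{Ward}
q_-\widehat\Pi[\nbs]+q_+U=2m_bX .
\end{equation}
We contract the vector amplitude in Eq.~(\ref{inv}) with $q_-\bar n^\mu-q_+n^\mu$ and with $n^\mu$, and eliminate $\widehat\Pi[\nbs]$. Together with the tensor amplitude, this yields
\begin{align}
m_B\Delta\,\Pi_+&=m_b(1+ar\ell)X-q_+U,\nonumber\\
q_-(\Pi_++\Pi_-)+2p_-\Pi_+&=U+2aJq_-X/m_b,\label{rel}\\
m_B\Delta\,\Pi_T/(m_B+m_S)&=(1-ar\ell)(X-U-U_m)-2ar\ell\,U.\nonumber
\end{align}
These relations hold through order $\alpha_s\Lambda/m_b$. The first one trades $X$, with all its power corrections, for $\Pi_+$. It remains to find $U$ and $U_m$ at one loop, at their first nonvanishing power.

\medskip\noindent$\bullet$ \textbf{Hard-collinear corrections}

We use the background Feynman gauge, impose $n\cdot A=0$ on the soft field, and set $p_+=1$ in intermediate steps. With $\lambda^2=\Lambda/m_b$, the loop gluon has $(t_+,t_\perp,t_-)\sim(1,\lambda,\lambda^2)$. Its emission from the $b$ quark gives the factor
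\begin{equation}\label{heavy}
-\frac{v_\rho}{v\cdot t}+\frac{\slashed t\gamma_\rho}{2m_b\,v\cdot t},
\end{equation}
which consists of an eikonal and a magnetic term.

The matrix $\ns$ at the weak vertex annihilates the leading part of the quark propagator. The first nonzero terms are of relative order $\lambda^2$, and they contain one of three structures:
\begin{equation}
E=\bar\psi\nbs h_v,\qquad Y=\bar\psi\ns(\slashed k_\perp-\As)h_v,\qquad Z=\bar\psi\ns h_v/m_b .
\end{equation}
Here $k$ is the spectator momentum and $\As=g_s\slashed A_\perp$. Each further transverse soft gluon or derivative costs a factor $\lambda$, while $\bar n\cdot A$ or a soft quark pair costs $\lambda^2$. Hence no twist-four or four-particle operator enters $U$ or $U_m$ at this order.

We may set $k_\perp=0$ and calculate the coefficients $C_E(\omega)$, $C_Y(\omega_1,\omega_2)$ and $C_Z(\omega)$ from the graphs without soft propagators. The spectator and the soft gluon carry momenta $k_j=\omega_j\bar n/2$. Gauge invariance fixes the coefficient of $\slashed k_\perp$ to be $C_Y(\omega,0)$. When the gluon and the spectator are at the same point, the EOM gives $Y=\omega E$.

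What remains of $C_Y$ vanishes at $\omega_2=0$ and multiplies the field strength. According to Eq.~(\ref{DA}), $E\to\varphi_-$ and $\omega_2Y\to-2\phi_3$ in units of $-iF$. Therefore $U=-CF\,\mathcal T_-/p_+$, with
\begin{gather}
\mathcal T_-=\int d\omega\,T_2\,\varphi_-+\int d\omega_1d\omega_2\,T_3\,\phi_3,\nonumber\\
T_2=C_E(\omega)+\omega\,C_Y(\omega,0),\qquad
T_3=-\frac2{\omega_2}\big[C_Y(\omega_1,\omega_2)-C_Y(\omega,0)\big].\label{match}
\end{gather}
At tree level $C_E=1$ and $C_Y=1/\eta_1$, which reproduces $\mathcal T_0$.

For the loops, put $N=\ns/2$, $\bar N=\nbs/2$, $t_+=\tau=1-\tb$ and $-t_\perp^2=\tau\tb\xi$. The quark, antiquark and gluon propagators in the loop are
\begin{equation}
S=\frac{\tb N+\tau\xi\bar N-\slashed t_\perp}{\tb D}+\frac{\bar N}{\tb},\qquad
-\frac{\tau N+\tb\xi\bar N+\slashed t_\perp}{\tau D}-\frac{\bar N}\tau,\qquad
\frac{g^{\rho\sigma}}{\tau D},
\end{equation}
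where $D$ is the minus momentum of the line less its on-shell value. A soft gluon inserts $-\As$ on a fermion line and $-2g_s(t\cdot A\,g^{\rho\sigma}+k_2^\rho A^\sigma-k_2^\sigma A^\rho)$ on the gluon line, with $\rho$ the end nearer the spectator. The colour factors are $c_q=C_F-C_A/2$ and $c_g=C_A/2$, respectively, or $C_F$ for an insertion outside the loop.

Two $D$'s on lines with the same momentum fraction differ by $\omega_1$, $\omega_2$ or $\omega$. Two on lines with fractions $\tau$ and $\tb$ add up to one of $d_i=\eta_i-\xi$. Partial fractions thus reduce every graph to
\begin{equation}\label{master}
-ig_s^2\int\frac{d^dt}{(2\pi)^d}\frac{f(\tau,\xi)}{\tau\tb\,DD'}=\frac{\alpha_s}{4\pi}\,G_i\,\langle f(\tau,\eta_i)\rangle,\qquad
G_i=\frac{\Gamma(\ep)\Gamma^2(1-\ep)}{\Gamma(2-2\ep)}\,e^{\ep(L_i+\gamma_E)},
\end{equation}
for $D+D'=d_i$. The normalized average has weight $(\tau\tb)^{-\ep}$, so $\langle\tau\rangle=1/2$ and $\langle1/\tau\rangle=\nu\equiv2-1/\ep$. We denote the integrand of Eq.~(\ref{master}) by $f/d_i$. Then $\xi/(d_id_j)$ integrates to $-H_{ij}$ and $\xi/(d_id_jd_k)$ to $H_{ijk}$, where
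\begin{equation}
H_{ij}=\frac{\eta_iG_i-\eta_jG_j}{\eta_i-\eta_j},\qquad H_{ijk}=\frac{H_{ij}-H_{jk}}{\eta_i-\eta_k}.
\end{equation}

The numerators are reduced with
\begin{equation}
\gamma^\rho\otimes\gamma_\rho=\gamma_\perp^\rho\otimes\gamma_{\perp\rho}+2N\otimes\bar N+2\bar N\otimes N,\qquad
\gamma_\perp^\rho\As\gamma_{\perp\rho}=2\ep\As,\qquad
t_\perp^\mu t_\perp^\nu\to-\frac{\tau\tb\xi}{2-2\ep}\,g_\perp^{\mu\nu}.
\end{equation}
For example, a soft gluon on the quark line gives
\begin{equation}
\bar N\,S\As S'\,N=-\bar N\As N\Big[\frac{\tau\xi}{(1-\ep)\tb DD'}+\frac1{\tb D}\Big].
\end{equation}
The same identity holds with $N\leftrightarrow\bar N$ and $D\leftrightarrow D'$. Supplying the outer propagator $N/\eta_1$, the eikonal factor $-2\slashed v/\tau$ and the gluon propagator gives the first row of Table~\ref{graphs}. The table lists every contribution.

The numerator of the eikonal weak-vertex graph starts at order $\lambda$, so only soft gluons attached inside its loop contribute. The numerators of the box and of the magnetic graphs start at order $\lambda^2$, so no soft gluon can be attached to them.

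\begin{table}[th]
\caption{Hard-collinear graphs, in units of $\alpha_s/4\pi$ times the colour factor. The line to which the soft gluon is attached is given in parentheses. The $Z$ rows occur only for $\Gamma=\ns\slashed v$.}\label{graphs}
\renewcommand{\arraystretch}{1.8}
\begin{ruledtabular}
\begin{tabular}{cllll}
&Graph&Colour&Integrand&Result\\ \hline
$Y$&weak vertex (quark)&$c_q$&$-\frac2{\eta_1}\big[\frac\xi{(1-\ep)d_1d_3}+\frac1{\tau d_1}\big]$&$\frac2{\eta_1}\big[\frac{H_{13}}{1-\ep}-\nu G_1\big]$\\
&weak vertex (gluon)&$c_g$&$\frac{2\tb\xi}{\eta_1(1-\ep)\tau d_1d_3}$&$\frac{2H_{13}}{\ep\,\eta_1}$\\
&self-energy (outside)&$C_F$&$-\frac{2(1-\ep)\tb}{\eta_1}\big[\frac1{d_1}+\frac1{d_3}\big]$&$-\frac{1-\ep}{\eta_1}(G_1+G_3)$\\
&self-energy (quark)&$c_q$&$\frac2{\eta_1}\big[\frac{\tau\xi}{d_1d_3}+\frac1{d_1}-\frac\ep{d_3}\big]$&$\frac1{\eta_1}[2G_1-2\ep G_3-H_{13}]$\\
&self-energy (gluon)&$c_g$&$\frac{2\tb(\omega_2-\tau\xi)}{\eta_1\tau d_1d_3}$&$\frac1{\eta_1}[H_{13}-2(\nu-1)(G_1-G_3)]$\\
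&scalar vertex (outside)&$C_F$&$-\frac2{\eta_1\tau}\big[\frac{(1-\ep\tau)\xi}{d_0d_1}+\frac{\tb}{d_1}\big]$&$\frac2{\eta_1}[(\nu-\ep)H_{01}-(\nu-1)G_1]$\\
&scalar vertex (quark)&$c_q$&$-2\ep\big[\frac{\xi(d_1+d_2)}{(1-\ep)d_0d_1d_2d_3}+\frac1{d_2d_3}\big]$&$-2\ep\big[\frac{H_{013}+H_{023}}{1-\ep}+\frac{G_3-G_2}{\omega_1}\big]$\\
&scalar vertex (antiquark)&$c_q$&$-\frac{2\ep\tb}\tau\big[\frac\xi{(1-\ep)d_0d_2d_3}+\frac1{d_2d_3}\big]$&$2H_{023}+2(1-\ep)\frac{G_3-G_2}{\omega_1}$\\
&scalar vertex (gluon)&$c_g$&$\frac{2\ep\tb\xi}{(1-\ep)\tau d_0d_1d_3}$&$-2H_{013}$\\ \hline
$E$&self-energy&$C_F$&$-\frac{2(1-\ep)\tb}{d_3}$&$-(1-\ep)G_3$\\
&scalar vertex&$C_F$&$-\frac2\tau\big[\frac{(1-\ep\tb)\xi}{d_0d_3}+\frac{(1-\ep)\tb}{d_3}\big]$&$2(\nu+1-\ep)H_{03}-2(\nu-\ep)G_3$\\
&box&$C_F$&$\frac{2\xi}{\tau d_0d_3}$&$-2\nu H_{03}$\\ \hline
$Z$&magnetic weak vertex&$C_F$&$\frac{2(1-\ep\tau)}{d_3}$&$(2-\ep)G_3$\\
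&magnetic box&$C_F$&$\frac{2(1-\ep)\xi}{d_0d_3}$&$-2(1-\ep)H_{03}$
\end{tabular}
\end{ruledtabular}
\end{table}

Since $\slashed vh_v=h_v$, only the magnetic term of Eq.~(\ref{heavy}) distinguishes $\ns\slashed v$ from $\ns$. For $\Gamma=\ns$ it vanishes at this order. For $\Gamma=\ns\slashed v$ the poles of its two graphs cancel, and $U_m=-CF\,\mathcal T_m/p_+$ with
\begin{equation}\label{Tm}
\mathcal T_m=2ar\int d\omega\,\frac\eta\omega(L_3-L_0)\,\varphi_+(\omega),\qquad
\rho_m(\omega)=2ar\,\omega\int_\omega^\infty\frac{d\omega'}{\omega'}\varphi_+(\omega').
\end{equation}

In the other rows we use $G_i=1/\ep+L_i+2+O(\ep)$ and $-\nu G_i=1/\ep^2+L_i/\ep+L_i^2/2-\pi^2/12+O(\ep)$. After minimal subtraction, Eq.~(\ref{match}) becomes
\begin{align}
T_2&=\frac\eta{\eta_3}(1+aK)-2aL_3,\qquad K=2L_3^2-L_0^2+3L_3+5-\frac{\pi^2}6,\label{T2}\\
T_3&=\frac2{\eta_1\eta_3}-\frac{\alpha_s}{2\pi}\,\frac{W(\omega_1,\omega_2)-W(\omega,0)}{\omega_2},\label{T3}
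\end{align}
where
\begin{align}
W={}&C_F\Big\{\frac{2L_1^2-L_0^2+3L_1+6-\pi^2/6}{\eta_1}-\frac{L_0^2-L_1^2}{\omega_1}+\frac{L_1-L_3}{\omega_2}
+\frac{2\eta}\omega\Big[\frac{L_0-L_2}{\omega_2}-\frac{L_2-L_3}{\omega_1}\Big]\Big\}\nonumber\\
&+C_A\Big\{\frac{L_3+2}{\eta_1}+\frac{L_1^2-L_3^2}{2\omega_2}+\frac{L_1-L_3}{\omega_2}
-\frac{\eta\,(L_0-L_1-L_2+L_3)}{\omega_1\omega_2}\Big\}.\label{Aker}
\end{align}
For $\eta<0$ these kernels are built from divided differences of smooth functions. They have no endpoint singularity at $\omega_1\to0$ or $\omega_2\to0$.

\medskip\noindent$\bullet$ \textbf{Checks}

\emph{Gauge invariance.} At $\omega_2=0$ one has $H_{ii}=(1-\ep)G_i$. For each of the three topologies, the $c_q$ rows then add up to the $c_g$ row. Thus $C_A$ cancels exactly in $\ep$, as it must for a constant background field.

\emph{On-shell matching.} For an on-shell spectator with $k_\perp\ne0$ and no soft gluon, the scalar vertex, self-energy, weak vertex and box give, in this order,
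\begin{equation}
a\Big\{\frac\eta{\eta_3}\big[2(\nu-\ep)H_{03}-2(\nu-1)G_3\big]-\frac\eta{\eta_3}(1-\ep)G_3-\frac{2\omega}{\eta_3}(\nu-1)G_3-2\nu H_{03}\Big\}.
\end{equation}
This equals the one-loop part of $C_E+\omega C_Y(\omega,0)$ for all $\ep$. The same vertex and self-energy factors reproduce the leading-power result of Ref.~\cite{Han},
\begin{equation}\label{Tplus}
\mathcal T_+=\int d\omega\,\frac{\varphi_+}{\eta_3}\Big\{1+a\Big[L_3^2+3L_3+\frac\eta\omega(L_3^2-L_0^2)+5-\frac{\pi^2}6\Big]\Big\}.
\end{equation}

\emph{Scale dependence.} The running of $C$ and $J^S$ requires $d(F\mathcal T_-)/d\ln\mu=a[4\ln(\mu/p_+)+11]F\mathcal T_-$. The three-particle DA obeys $d(F\Phi_3)/d\ln\mu=-(\alpha_s/2\pi)F\mathcal H\Phi_3$, with \cite{BMO}
\begin{align}
\mathcal H\Phi={}&N_c\Big\{\int_0^1\frac{d\alpha}\alpha\big[3\Phi-\bar\alpha\Phi(z_{12}^\alpha,z_2)-\bar\alpha^2\Phi(z_1,z_{21}^\alpha)-\bar\alpha^2\Phi(z_1,\bar\alpha z_2)\big]\nonumber\\
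&\qquad+\big[\ln(i\tilde\mu z_2)-\tfrac54\big]\Phi-2\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\bar\beta\,\Phi(z_{12}^\alpha,z_{21}^\beta)\Big\}\nonumber\\
&-\frac1{N_c}\Big\{\int_0^1\frac{d\alpha}\alpha\big[\Phi-\bar\alpha\Phi(\bar\alpha z_1,z_2)\big]+\big[\ln(i\tilde\mu z_1)-\tfrac54\big]\Phi
+2\int_0^1d\alpha\int_{\bar\alpha}^1d\beta\,\bar\beta\,\Phi(z_{12}^\alpha,z_{21}^\beta)\Big\}.
\end{align}
Here $\bar\alpha=1-\alpha$, $z_{12}^\alpha=\bar\alpha z_1+\alpha z_2$ and $\tilde\mu=\mu e^{\gamma_E}$. The DA $\Phi_-$ follows from $(z\partial_z+1)\Phi_-=\Phi_++2z^2\int_0^1du\,u\,\Phi_3(z,uz)$ \cite{KKQT}.

We test the three lowest moments by taking $\Phi_+=0$ and $\Phi_3=1$, $z_1$ or $z_2$. Relative to the tree term, the evolution of the DA's contributes $-\frac{\alpha_s}{4\pi}[4C_F\ln(-\mu/\eta)+k_qc_q+k_gc_g]$, with
\begin{equation}
(k_q,k_g)=(4,\,7),\qquad\Big(\frac{113}{15},\,\frac{161}{15}\Big),\qquad\Big(7,\,\frac{29}3\Big).
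\end{equation}
Differentiating Eqs.~(\ref{T2}) and (\ref{T3}) and expanding in $\omega_j/\eta$ gives $\frac{\alpha_s}{4\pi}[C_F(4L_0+11)+k_qc_q+k_gc_g]$, with the same six numbers. The sum is the required $a[4\ln(\mu/p_+)+11]$.

\medskip\noindent$\bullet$ \textbf{Sum rules}

The kinematic coefficients in Eq.~(\ref{rel}) are analytic for $p^2<(m_B-\sqrt{q^2})^2$, which contains the duality interval at large recoil. Eliminating $X$ and taking the residue at the meson pole, we obtain
\begin{align}
f_++f_-&=\frac{g-2p_-f_+}{q_-}+\frac{2aJ}{m_b^2}\,(m_B\Delta f_++q_+g),\nonumber\\
\frac{m_B\Delta}{m_B+m_S}\,f_T&=\frac{1-2ar\ell}{m_b}\,(m_B\Delta f_++q_+g)-(1+ar\ell)\,g-g_m,\label{main}\\
g&=\mathcal B[\rho_-],\qquad g_m=\mathcal B[\rho_m].\nonumber
\end{align}
Here $\rho_j$ is the density of $\mathcal T_j$, and the explicit factors $p_-$, $q_\pm$ and $\Delta$ are taken at $p^2=m_S^2$. These relations are complete through order $\alpha_s\Lambda/m_b$.

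Finally, $f_+$ follows from $2m_B\Delta\,\Pi_+=q_-\Pi[\nbs]-q_+\Pi[\ns]$. The lower components of the $b$ field enter $\Pi[\nbs]$ and $2\Pi[1]$ with opposite signs, so Eq.~(\ref{Ward}) determines them. At tree level they add $[(\omega-\bar\Lambda)\varphi_++\rho_0]/2m_b$ to the density of $-\Pi[\nbs]/F$, where $\bar\Lambda=m_B-m_b$. The $\bar\Lambda$ term cancels against the normalization $f_Bm_B(1+\bar\Lambda/2m_b)$ of the upper components. With Eqs.~(\ref{tree}) and (\ref{Tplus}),
\begin{equation}\label{fplus}
f_+=\frac{1+ar\ell}2\;\mathcal B\Big[\rho_++\frac{\omega\varphi_++\widetilde\varphi+\rho_4-(1-r)\rho_0}{p_+}+\frac{\omega\varphi_++\rho_0}{2m_b}\Big].
\end{equation}
Unlike Eq.~(\ref{main}), this formula omits four-particle operators and terms of order $\alpha_s\Lambda/m_b$. The $1/m_b$ corrections to the $B$-meson state are absorbed in $\varphi_+$.

For $q_1=s$ we include the quark mass at tree level, by putting $\slashed p\to\slashed p-m_s$ in the numerator of Eq.~(\ref{square}). This adds $-m_s\varphi_+$ to $\rho_-$ and $m_s[(1-r)\varphi_+-\varphi_-]/p_+$ to the bracket in Eq.~(\ref{fplus}). It also replaces $m_b$ by $m_b+m_s$ in the tree-level part of Eq.~(\ref{main}). The formulas apply to $B_s$ when the spectator mass is neglected.

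\section{Numerical Analysis}

To isolate the effect of the new terms, we take the hadronic inputs of Ref.~\cite{Khosravi} and work at $q^2=0$. In GeV, these are $m_B=5.28$, $f_B=0.19$ and $\lambda_B=0.36$, with $(m_S,f_S)=(1.47,0.46)$ for $a_0$ and $(1.43,0.45)$ for $K_0^*$. In GeV$^2$, they are $s_0=4.4$, $M^2=3$ and $\lambda_E^2-\lambda_H^2=-0.14$.

We add $m_b=4.8$ GeV, $m_s=0.125$ GeV and $\mu=1$ GeV. The coupling is $\alpha_s=0.47$ in the densities and $\alpha_s=0.215$ in the hard factors.

\medskip\noindent$\bullet$ \textbf{Exponential model}

With momenta in units of $\lambda_B$ and $\kappa=(\lambda_E^2-\lambda_H^2)/\lambda_B^2$, the model of Ref.~\cite{BJM} is
\begin{equation}
\varphi_+=\omega e^{-\omega},\quad
\varphi_-=\Big[1-\frac\kappa9\Big(1-2\omega+\frac{\omega^2}2\Big)\Big]e^{-\omega},\quad
\phi_3=\frac\kappa6\,\omega_1\omega_2^2e^{-\omega},\quad
\psi_4-\widetilde\psi_4=\frac\kappa3\,\omega_1\omega_2e^{-\omega}.
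\end{equation}
Let $L=\ln(\mu^2/p_+\omega)$ and $e_k=\sum_{j\ge1}\omega^j/(j^kj!)$. At $\kappa=0$ the densities are
\begin{align}
\rho_+&=\omega e^{-\omega}(1+a\chi)+a\big[(2L+3)(1-e^{-\omega})+2e^{-\omega}e_1\big],\qquad
\rho_-=\omega e^{-\omega}(1+a\chi)+2a(1-e^{-\omega}),\nonumber\\
\chi&=L^2+2L(\ln\omega+\gamma_E-e_1)-4e_2+3(L-e_1)+5+\pi^2/6 .
\end{align}
The part of $\mathcal T_-$ proportional to $\kappa$ is $-\frac{4\kappa}9\int d\omega\,(\omega-\omega^2/2)e^{-\omega}(1+aK)/\eta_3$, plus a remainder whose density has the Laplace transform
\begin{equation}
-\frac{\alpha_s\kappa}{36\pi}\Big\{C_F\big[\mathcal L(4R-6R^2+2R^3)-2R^2+2R^3\big]+3C_A\big[(\mathcal L+2)(R^2-R^3)+R^2\ln R\big]\Big\}.
\end{equation}
Here $w$ is conjugate to $\omega$, $R=1/(1+w)$ and $\mathcal L=\ln(\mu^2we^{\gamma_E}/p_+)$.

\subsection{Form factor analysis}

The Borel integrals of these expressions were evaluated by hand, with a six-point Gaussian rule in $\sqrt\omega$ for the one-loop terms. They are
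\begin{equation}
\frac{\mathcal B[\rho_+]}{\mathcal B[\varphi_+]}=1+3.84\,a,\qquad
\frac{\mathcal B[\rho_-]}{\mathcal B[\varphi_+]}=\lambda_B\big[1+1.70\,a-\kappa\,(0.222+0.20\,a)\big],\qquad
\frac{\mathcal B[\rho_m]}{\mathcal B[\varphi_+]}=2a\lambda_B .
\end{equation}
Expanded in $\alpha_s$, the ratio $g/f_+$ for massless quarks falls from $0.893$ GeV at tree level to $0.811$ GeV. The magnetic term is $g_m/f_+=0.072$ GeV. Table~\ref{ratios} shows the form-factor ratios order by order.

\begin{table}[th]
\caption{Ratios at $q^2=0$, with $\hat f_T=m_Bf_T/(m_B+m_S)$. The first two terms correspond to the accuracy of Ref.~\cite{Han}. The last column is formed from the central exponential-model values of Ref.~\cite{Khosravi}.}\label{ratios}
\begin{ruledtabular}
\begin{tabular}{llcccccc}
Decay&Ratio&Leading&$\alpha_s$&$\Lambda/m_b$&$\alpha_s\Lambda/m_b$&Total&Ref.~\cite{Khosravi}\\ \hline
$B\to a_0$&$f_-/f_+$&$-1$&$+0.023$&$+0.015$&$-0.014$&$-0.98$&$-0.96$\\
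&$\hat f_T/f_+$&$1$&$+0.046$&$-0.083$&$+0.011$&$0.97$&$1.07$\\
$B\to K_0^*$&$f_-/f_+$&$-1$&$+0.023$&$-0.027$&$-0.014$&$-1.02$&$-0.96$\\
&$\hat f_T/f_+$&$1$&$+0.046$&$-0.059$&$+0.011$&$1.00$&$1.07$
\end{tabular}
\end{ruledtabular}
\end{table}

In $f_-/f_+$ the new term cancels about $60\%$ of the leading-power radiative correction. For $B\to a_0$ it is as large as the whole tree-level power correction. The decrease of $\hat f_T/f_+$ relative to Ref.~\cite{Khosravi} comes mostly from tree-level terms.

Varying $\lambda_B$ by $\pm0.11$ GeV changes both ratios by about $0.04$. With the error of the lattice value $\lambda_B=0.340(20)$ GeV \cite{LPC}, this becomes $0.008$, which is smaller than the new correction. A change of $0.05$ GeV$^2$ in $\lambda_E^2-\lambda_H^2$ moves the ratios by $0.013$. A change of $0.1$ GeV in $m_b$ moves $\hat f_T/f_+$ by $0.024$.

These estimates do not cover duality violation, the meson width, or terms of order $\alpha_s^2$ and $\Lambda^2/m_b^2$, any of which may be comparable to the new correction. In particular, the hard-spectator term of Refs.~\cite{BF} involves the chiral-even DA of the meson. It reaches a scalar-current sum rule only through quark masses and condensates, and lies beyond the order considered here.

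For the normalization, the leading tree term gives $f_+(0)=0.51$ in both channels. Eq.~(\ref{fplus}) adds $19\%$ from $\rho_+$, and power corrections of $9\%$ for $a_0$ and $5\%$ for $K_0^*$. The hard factor, evolved from $m_b$ to $1$ GeV as in Ref.~\cite{BR}, is about $0.77$. The resulting central values are
\begin{equation}
(f_+,f_-,f_T)^{B\to a_0}\simeq(0.50,\,-0.49,\,0.62),\qquad
(f_+,f_-,f_T)^{B\to K_0^*}\simeq(0.49,\,-0.50,\,0.62).
\end{equation}
Their common uncertainty, from $\varphi_+$ and $f_S$, is not reduced by our calculation.

In summary, we have extended the $B$-meson LCSR for $B_{(s)}\to S$ to one loop at subleading power in the two form-factor ratios.

$\bullet$ Through order $\alpha_s\Lambda/m_b$, $f_-$ and $f_T$ are fixed by $f_+$ and two helicity-suppressed amplitudes.

$\bullet$ These amplitudes need only $\varphi_\pm$ and $\phi_3$. Their one-loop kernels were derived in closed form and are free of endpoint singularities.

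$\bullet$ The kernels pass checks of gauge invariance and on-shell matching, and have the required scale dependence for the three lowest moments of $\phi_3$.

$\bullet$ The new terms change the ratios by $1$--$1.5\%$. The correction of the same order to $f_+$ remains open.

\end{document}
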